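\documentclass[11pt,letterpaper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,xspace,hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\tO}{\tilde O}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Top}{\mathrm{top}}
\newcommand{\LDS}{\textsc{ld2s}\xspace}
\newcommand{\SmES}{\textsc{s$m$es}\xspace}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Everywhere-Sparse Spanners via Greedy Stars}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Lowest Degree 2-Spanner problem asks for a 2-spanner of a given graph whose maximum degree is as small as possible. Chlamt\'a\v{c}, Dinitz and Krauthgamer [FOCS 2012] approximated it within $\tO(\Delta^{3-2\sqrt2+\eps})$, where $\Delta$ is the maximum degree of the input, by a ``faithful'' rounding of Sherali--Adams relaxations.

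We give a short, self-contained proof of their theorem that uses no linear programming and no randomness. The spanner is built greedily from stars, and each star is found by a search of constant depth. Each of these two parts is analyzed by one potential function. The same proof lowers the exponent from $3-2\sqrt2\approx0.172$ to $1/6$.
\end{abstract}

\section{Introduction}

A spanner with few edges may still have vertices of very large degree, and controlling all degrees has proved much harder than controlling their sum. For stretch $2$, a greedy algorithm approximates the minimum number of edges within a logarithmic factor~\cite{KP94}. For the \textsc{Lowest Degree $2$-Spanner} problem (\LDS), whose objective is the maximum degree, Kortsarz and Peleg~\cite{KP98} obtained the factor $\tO(\Delta^{1/4})$. Chlamt\'a\v{c}, Dinitz and Krauthgamer~\cite{CDK12} improved it to $\tO(\Delta^{3-2\sqrt2+\eps})$ for every fixed $\eps>0$. To our knowledge this is still the best bound, and theirs is its only proof. We prove the following by elementary counting. Since $1/6<3-2\sqrt2$, it contains their main theorem.

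\begin{theorem}\label{thm:main}
For every fixed $\eps>0$, \LDS has a deterministic approximation algorithm with factor $O(\Delta^{1/6+\eps}\log^2 n)$ and running time $n^{O(1/\eps)}$.
\end{theorem}

\paragraph{Dense subgraphs.}
A star spans every edge between two of its vertices, so a useful star centered at $u$ is a small dense subgraph in the neighborhood of $u$. This leads to the \textsc{Smallest $m$-Edge Subgraph} problem (\SmES). The difficulty is to coordinate the stars: many centers may choose the same leaf, or span the same edges. In~\cite{CDK12} a global linear program coordinates them, and the \SmES algorithm must be \emph{faithful}, that is, choose vertices and edges with probabilities governed by their LP values. Most of that proof is devoted to this requirement.

We choose the stars one at a time, and make a vertex more expensive whenever its degree grows. The dense subgraph algorithm then needs only an ordinary approximation guarantee. This removes the LP hierarchy, faithfulness, the decomposition into nearly regular graphs, and the bucketing of caterpillars. We also prove the required dense subgraph guarantee from scratch.

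\paragraph{Basic terminology.}
The input is an undirected graph $G=(V,E)$ with $n$ vertices and maximum degree $\Delta\ge1$. A \emph{$2$-spanner} is a subgraph in which the endpoints of every edge of $G$ are at distance at most $2$, and $\OPT$ is the least maximum degree of a $2$-spanner. We write $\Gamma(v)$ for the set of neighbors of $v$, and $\Gamma[v]=\Gamma(v)\cup\{v\}$. The notation $\tO$ hides powers of $\log n$. We assume $\eps\le1$.

In a bipartite graph with sides $V_0,V_1$, the letter $b\in\{0,1\}$ denotes a side, and $\bar b=1-b$. For sets $U,W$ on opposite sides, $e(U,W)$ counts the edges between them. A \emph{pair} is $X=(X_0,X_1)$ with $X_b\subseteq V_b$, and $e(X)=e(X_0,X_1)$.

\subsection{Related work}

Building a $2$-spanner greedily from dense stars is due to Kortsarz and Peleg~\cite{KP94}, as is the use of the bound $\OPT=\Omega(\sqrt\Delta)$~\cite{KP98}. Exponential prices are a standard tool for packing and covering~\cite{PST95,You01}. The closest precedent for our reduction is the work of Babenko, Goldberg, Gupta and Nagarajan~\cite{BGGN13}, who approximate the maximum size of a hub label by greedily choosing vertex-weighted densest subgraphs.

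Our search uses versions of the ``backbone'' and ``hair'' steps that Bhaskara et al.~\cite{BCCFV10} introduced for \textsc{Densest $k$-Subgraph}. These steps were adapted to \SmES in~\cite{CDK12}, from which we also take the degree threshold and the separate treatment of small degrees. It is known that a combinatorial algorithm underlies that adaptation; see~\cite{CDM17}, which applies the method to \textsc{Minimum $k$-Union}. Setting aside the vertices of highest degree, and selecting vertices by their number of neighbors in a set, go back to Feige, Kortsarz and Peleg~\cite{FKP01}.

The algorithms in~\cite{BCCFV10,CDK12,CDM17} follow a caterpillar determined by a rational approximation of a log-density. Our potential function makes such a schedule unnecessary. Our backbone estimate is also sharper than that of~\cite{CDK12}, which lets us turn $\OPT\ge\sqrt\Delta$ into a better exponent.

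\subsection{Outline}

Section~\ref{sec:overview} states the dense subgraph theorem, and Section~\ref{sec:reduction} deduces Theorem~\ref{thm:main} from it. The dense subgraph algorithm is described in Section~\ref{sec:algorithm} and analyzed in Section~\ref{sec:analysis}. Section~\ref{sec:discussion} discusses the exponent.

\section{Overview of our approach}\label{sec:overview}

After grouping vertices by price, we will face a bipartite graph in which prices are nearly uniform on each side. It is then enough to approximate the number of vertices used per edge, on both sides at once, without using too many vertices in total.

\begin{theorem}\label{thm:dense}
Let $N\ge2$, $k$ and $f$ be integers with $\sqrt N\le k\le N$ and $f\ge16\ell N^{1/6+\eps}$, where $\ell=1+\ln N$. Given a bipartite graph with at most $N$ vertices per side, one can deterministically compute in time $N^{O(1/\eps)}$ a list of pairs, each with at least one edge and at most $2fk$ vertices per side, with the following property. For every pair $H$ with at least one edge and at most $k$ vertices per side, some listed pair $X$ satisfies
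\begin{equation}\label{eq:goal}
\frac{|X_b|}{e(X)}\le f\cdot\frac{|H_b|}{e(H)}\qquad\text{for } b=0,1.
\end{equation}
\end{theorem}

To prove this we start from the neighborhood of a vertex of $H$, and track a set $S$ through two quantities: how much of $H$ it contains, and what fraction of it lies in $H$. If $S$ is small, we pass to the vertices with many neighbors in $S$, which improves the first quantity. If $S$ is large, we intersect it with a neighborhood, which improves the second. Unless deleting low-degree vertices reveals the desired pair, each step multiplies a weighted product of the two quantities by $N^\eps$. This can happen only $O(1/\eps)$ times, so we can afford to try all sequences of steps.

\section{Reduction of \LDS to dense subgraphs}\label{sec:reduction}

Let $N=\Delta+1$ and $k=\OPT+1$. In an optimal spanner, at most $k^2$ vertices lie within distance $2$ of any vertex $u$, and they include $\Gamma[u]$. Hence $\sqrt N\le k\le N$. We may assume that $k$ is known, by trying every value in this range and keeping the best spanner found. Take $f$ as in Theorem~\ref{thm:dense}, and set
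\[
L=\lceil3\log_2n\rceil,\qquad K=8fLk.
\]
The algorithm maintains a set $R$ of \emph{demands}, initially the edges of $G$, each oriented arbitrarily. It also maintains a \emph{price} $y_v$ for each vertex, initially $1$. Write $Y=\sum_vy_v$. The cost of joining a center $u$ to $X=(X_0,X_1)$ is
\[
c_u(X)=\sum_{v\in X_0}(y_u+y_v)+\sum_{v\in X_1}(y_u+y_v).
\]

\paragraph{Algorithm Greedy-Stars.} Repeat the following while $R\neq\emptyset$.
\begin{enumerate}
\item Let $C_i=\{v:2^{i-1}\le y_v<2^i\}$. For $u\in V$ and $1\le i,j\le L$, let $F_{uij}$ be the bipartite graph whose sides are disjoint copies of $\Gamma[u]\cap C_i$ and $\Gamma[u]\cap C_j$, and whose edges are the demands from the first side to the second. Apply Theorem~\ref{thm:dense} to every $F_{uij}$.
\item Choose a pair $X$, from the list of some $F_{uij}$, such that
\begin{equation}\label{eq:cheap}
\frac{c_u(X)}{e(X)}\le\frac{KY}{|R|}.
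\end{equation}
If there is none, abort.
\item Add to the spanner the star that joins $u$ to $(X_0\cup X_1)\setminus\{u\}$. Remove from $R$ the $e(X)$ demands in $X_0\times X_1$, all of which this star spans. Multiply each price $y_v$ by $1+a_v/K$, where $a_v$ is the degree of $v$ in the star.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Every iteration removes a demand, so the running time is $n^{O(1/\eps)}$.

We first bound the degrees. Suppose an iteration removes a fraction $x=e(X)/|R|$ of the demands. By~\eqref{eq:cheap}, it increases $Y$ by $\sum_va_vy_v/K\le c_u(X)/K\le xY$. Since $(1+x)(1-x)\le1$, the product $Y|R|$ never increases. Thus $Y\le n|E|$ as long as $R\ne\emptyset$. The last iteration at most doubles $Y$, so every price stays below $n^3$. On the other hand, $a_v\le4fk\le K$ implies $1+a_v/K\ge2^{a_v/K}$, so a vertex of degree $D$ in the spanner has price at least $2^{D/K}$. Therefore
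\[
D\le3K\log_2n=O(f\log^2n)\cdot\OPT.
\]
Applying Theorem~\ref{thm:dense} with $\eps/2$, we can take $f=O(\Delta^{1/6+\eps})$.

It remains to show that the algorithm does not abort. As all prices are below $n^3$, the classes $C_1,\dots,C_L$ partition $V$. Let $B_u$ be the closed neighborhood of $u$ in an optimal spanner, so $|B_u|\le k$, and consider the pair $H^{uij}=(B_u\cap C_i,B_u\cap C_j)$ in $F_{uij}$. Every demand has both endpoints in some $B_u$, and every vertex lies in at most $k$ of the sets $B_u$. Hence
\[
\sum_{u,i,j}e(H^{uij})\ge|R|,\qquad
\sum_{u,i,j}c_u(H^{uij})=2L\sum_u\sum_{v\in B_u}(y_u+y_v)\le4LkY.
\]
So some $H=H^{uij}$ has $e(H)>0$ and $c_u(H)/e(H)\le4LkY/|R|$. Let $X$ be a listed pair that satisfies~\eqref{eq:goal} for this $H$. On each side of $F_{uij}$, the numbers $y_u+y_v$ are within a factor $2$ of each other. Thus $c_u(X)/e(X)\le2f\,c_u(H)/e(H)$, which gives~\eqref{eq:cheap}.
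\end{proof}

\begin{remark}
As in~\cite{CDK12}, the result extends to directed graphs, with degrees counting arcs in both directions. Use closed in-neighborhoods on side $0$ and closed out-neighborhoods on side $1$, and add the arcs from $X_0\setminus\{u\}$ to $u$ and from $u$ to $X_1\setminus\{u\}$. All estimates are unchanged.
\end{remark}

\section{Structure of the dense subgraph algorithm}\label{sec:algorithm}

We turn to Theorem~\ref{thm:dense}. From now on we work in its bipartite graph, whose sides are $V_0,V_1$.

\subsection{Parametrization and a simplified goal}

Fix the pair $H$, and name the sides so that $|H_0|\ge|H_1|$. The algorithm uses only this naming and the numbers $|H_0|,|H_1|,e(H)$. Its outputs over all $O(N^4)$ possibilities form the list. We scale the three numbers by $r=\lceil k/|H_0|\rceil$, and define
\[
k_b=r|H_b|,\qquad m=r\,e(H),\qquad d_b=\frac m{k_b},\qquad\rho=\frac m{k_0k_1},\qquad p=\frac{2\rho}{f^2}.
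\]
Then $k_1\le k_0$ and $\sqrt N\le k_0\le2k$. The number $\rho\le1$ is the edge density of $H$, and $d_b=\rho k_{\bar b}$ is its average degree on side $b$. Give a set $U\subseteq V_b$ the \emph{weight} $w(U)=d_b|U|$, so that $w(H_0)=w(H_1)=e(H)\le m$.

\begin{definition}
A set $S\subseteq V_b$ is \emph{small} if $|S|\le fk_b$, or equivalently $w(S)\le fm$, and \emph{large} otherwise. It is \emph{sparse} if
\[
e(U,W)\le\frac{w(U)+w(W)}f\qquad\text{for all }U\subseteq S\text{ and }W\subseteq V_{\bar b}.
\]
A pair $X$ is \emph{good} if, for $b=0,1$, the set $X_b$ is small and nonempty, and $e(X)\ge w(X_b)/f$.
\end{definition}

A good pair satisfies~\eqref{eq:goal} and has at most $2fk$ vertices per side, so our goal is to find one.

To \emph{$\delta$-peel} a graph is to delete vertices one at a time, as long as some vertex on some side $b$ has degree less than $\delta d_b$. If the graph contains sets $U,W$ with $e(U,W)>\delta(w(U)+w(W))$, then something survives. Otherwise, charging each edge between $U$ and $W$ to its first deleted endpoint would contradict this inequality.

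\begin{lemma}\label{lem:test}
Given a small set that is not sparse, we can find a good pair in polynomial time.
\end{lemma}
\begin{proof}
Let $S\subseteq V_b$ be the set, and $(1/f)$-peel the graph between $S$ and $V_{\bar b}$. Nonempty sets $U\subseteq S$ and $W\subseteq V_{\bar b}$ survive. If $W$ is small, they form a good pair. Otherwise keep exactly $fk_{\bar b}$ vertices of $W$. Now both sides have weight at most $fm$, and at least $fk_{\bar b}\cdot d_{\bar b}/f=m$ edges remain, so the pair is good.
\end{proof}

To \emph{test} a small set is to run this procedure and output the good pair if one is found. A set whose test fails is therefore sparse.

For $S\subseteq V_b$, let $\Top(S)$ consist of the $fk_{\bar b}$ vertices of $V_{\bar b}$ with the most neighbors in $S$, with ties broken in a fixed order. If $V_{\bar b}$ is small, let $\Top(S)=V_{\bar b}$. In both cases $\Top(S)$ is small.

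\begin{lemma}\label{lem:top}
If $S\subseteq V_b$ is large and $T=\Top(S)$ is sparse, then every vertex of $V_{\bar b}\setminus T$ has at most $p|S|$ neighbors in $S$.
\end{lemma}
\begin{proof}
If such a vertex has $t$ neighbors in $S$, then $e(S,T)\ge tfk_{\bar b}$. Let $U$ consist of the $fk_b$ vertices of $S$ with the most neighbors in $T$. By averaging and sparsity, $tf^2k_0k_1/|S|\le e(U,T)\le2m$.
\end{proof}

\subsection{Algorithm description}

For $t\ge1$, let $\Gamma_t(S)$ be the set of vertices with at least $t$ neighbors in $S$. Let $q=\lceil3/\eps\rceil$.

\paragraph{Algorithm Dense-Pair.}
\begin{enumerate}
\item\label{step:star} If $d_0\le f$, look for a vertex of $V_1$ of degree at least $d_1$, output it together with $\lceil d_1\rceil$ of its neighbors, and stop.
\item\label{step:delete} Test $T_0=\Top(V_1)$ and $T_1=\Top(V_0)$, and then delete both sets. The next two steps refer to the remaining graph.
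\item Let $\mathcal S_0=\{\Gamma(v):v\in V_1\}$. For $0\le i<q$, let $\mathcal S_{i+1}$ consist of all sets
\[
\Gamma_t(S)\quad\text{(a \emph{backbone step})}\qquad\text{and}\qquad S\cap\Gamma(v)\quad\text{(a \emph{hair step})},
\]
where $S\in\mathcal S_i$, $1\le t\le N$, and $v$ is a vertex on the side opposite to $S$.
\item\label{step:test} For every $S\in\mathcal S_0\cup\dots\cup\mathcal S_q$, test $S$ if it is small, and test $\Top(S)$ otherwise.
\end{enumerate}
Since $|\mathcal S_i|\le(2N)^{i+1}$, this takes time $N^{O(1/\eps)}$.

\section{Performance guarantee of the dense subgraph algorithm}\label{sec:analysis}

If $d_0\le f$, then Step~\ref{step:star} finds a star, since some vertex of $H_1$ has degree at least $d_1$. This star $X$ is good, because $|X_0|=\lceil d_1\rceil\le k_0$ and $e(X)=|X_0|\ge\max\{d_0|X_0|/f,\,d_1\}$.

For the rest of the section, suppose that $d_0>f$ and that every test fails. We will derive a contradiction.

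\subsection{Bounding the degrees}

\begin{lemma}\label{lem:core}
We have $k_1<N$. After Step~\ref{step:delete}, all degrees are at most $pN$, and the graph contains nonempty sets $A_b\subseteq H_b$ such that every vertex of $A_b$ has at least $d_b/4$ neighbors in $A_{\bar b}$, for $b=0,1$.
\end{lemma}
\begin{proof}
Each $T_b$ is sparse, so it touches at most $2e(H)/f\le e(H)/8$ edges of $H$. In particular $T_b\ne V_b$. So both original sides are large, which gives $k_1<N$ and, by Lemma~\ref{lem:top}, the bound on the degrees. At least $\frac34e(H)>\frac14(w(H_0)+w(H_1))$ edges of $H$ remain, so $\frac14$-peeling what is left of $H$ yields $A_0,A_1$.
\end{proof}

\subsection{Backbone steps and hair steps}

We now work in the graph left by Step~\ref{step:delete}. For a set $S\subseteq V_b$ that meets $A_b$, define its \emph{mass} and \emph{purity} by
\[
\mu(S)=\frac{|S\cap A_b|}{k_b}=\frac{w(S\cap A_b)}m,\qquad
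\pi(S)=\frac1{\sqrt{k_b}}\cdot\frac{|S\cap A_b|}{|S|}.
\]
Both are at most $1$. The factor $1/\sqrt{k_b}$ makes the next lemma symmetric in the two sides.

\begin{lemma}\label{lem:backbone}
If $S\subseteq V_b$ is sparse and meets $A_b$, then some $S'=\Gamma_t(S)$ satisfies
\[
\mu(S')\ge\frac f{8\ell}\,\mu(S),\qquad\pi(S')\ge\frac{f^2}{8\ell}\cdot\frac{\sqrt{k_0k_1}}N\,\pi(S).
\]
\end{lemma}
\begin{proof}
Let $U=S\cap A_b$ and $W_t=\Gamma_t(U)\cap A_{\bar b}$. Then $\sum_{t=1}^N|W_t|=e(U,A_{\bar b})\ge w(U)/4$. Since $\sum_{t=1}^N1/t\le\ell$, there is a $t$ for which $W=W_t$ satisfies
\[
\frac{w(U)}{4\ell}\le t|W|\le e(U,W)\le\frac{w(U)+w(W)}f,
\]
where the last inequality holds by sparsity. As $f\ge8\ell$, it follows that $w(W)\ge\frac f{8\ell}w(U)$. The set $S'=\Gamma_t(S)$ contains $W$, which proves the bound on its mass. The degree bound gives $t|S'|\le pN|S|$, so
\[
\frac{|W|}{|S'|}\ge\frac{w(U)}{4\ell pN|S|}=\frac{f^2k_{\bar b}}{8\ell N}\cdot\frac{|U|}{|S|}.
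\]
Dividing by $\sqrt{k_{\bar b}}$ proves the bound on its purity.
\end{proof}

\begin{lemma}\label{lem:hair}
If $S\subseteq V_b$ is large, $\Top(S)$ is sparse and $\mu(S)\ge16/f$, then some $S'=S\cap\Gamma(v)$ satisfies
\[
\mu(S')\ge\frac\rho8\,\mu(S),\qquad\pi(S')\ge\frac{f^2}{16}\,\pi(S).
\]
\end{lemma}
\begin{proof}
At least $w(U)/4$ edges join $U=S\cap A_b$ to $A_{\bar b}$. Both sets have weight at most $m$, so by sparsity at most $2m/f\le w(U)/8$ of these edges touch $\Top(S)$. Hence some $v\in A_{\bar b}\setminus\Top(S)$ has at least $w(U)/(8k_{\bar b})=\rho|U|/8$ neighbors in $U$. By Lemma~\ref{lem:top}, it has at most $2\rho|S|/f^2$ neighbors in $S$.
\end{proof}

\subsection{The approximation guarantee}

\begin{proof}[Proof of Theorem~\ref{thm:dense}]
Let $g=N^{1/6}$, so that $f\ge16\ell N^\eps g$, and define $s$ by $k_1=g^{1+2s}$. Since $g<f<d_0\le k_1<N$, we have $0<s<3$. From $\rho=d_0/k_1>f/k_1$ and $k_0\ge g^3$ we obtain
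\begin{equation}\label{eq:params}
\frac\rho8\ge N^\eps g^{-2s},\qquad\frac{\sqrt{k_0k_1}}N\ge g^{s-4}.
\end{equation}
Define the potential
\[
\Phi(S)=\mu(S)\,\pi(S)^s\le1,
\]
and let $\phi=(\sqrt{k_0}/N)^s>N^{-3}$. We show by induction that for each $i\le q$, some $S\in\mathcal S_i$ has $\Phi(S)\ge N^{i\eps}\phi$. For $i=q$ this exceeds $1$, which is the desired contradiction.

For $i=0$, take $S=\Gamma(v)$ with $v\in A_1$. By Lemma~\ref{lem:core}, $|S\cap A_0|\ge\rho k_0/4$ and $|S|\le pN$. Thus $\mu(S)\ge\rho/4\ge g^{-2s}$ and $\pi(S)\ge f^2\sqrt{k_0}/(8N)\ge g^2\sqrt{k_0}/N$, so $\Phi(S)\ge\phi$.

Now let $i<q$, and let $S\in\mathcal S_i$ be a subset of $V_b$ with $\Phi(S)\ge\phi$. It suffices to find $S'\in\mathcal S_{i+1}$ with $\Phi(S')\ge N^\eps\Phi(S)$.

\emph{Case 1: $S$ is small.} It was tested in Step~\ref{step:test}, so it is sparse. Lemma~\ref{lem:backbone} and~\eqref{eq:params} give a set $S'$ with
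\[
\frac{\Phi(S')}{\Phi(S)}\ge N^\eps g\cdot\bigl(g^2g^{s-4}\bigr)^s=N^\eps g^{(s-1)^2}\ge N^\eps.
\]

\emph{Case 2: $S$ is large.} Then $\Top(S)$ was tested, so it is sparse. Since $|S|>gk_b$ and $k_b\ge k_1$, we have $\pi(S)\le\mu(S)/(g\sqrt{k_1})$. Together with $\Phi(S)\ge\phi$ and~\eqref{eq:params}, this implies
\[
\mu(S)^{1+s}\ge\Bigl(\frac{g\sqrt{k_0k_1}}N\Bigr)^s\ge g^{s(s-3)}=g^{(s-1)^2-(1+s)}\ge g^{-(1+s)}.
\]
So $\mu(S)\ge1/g\ge16/f$, and Lemma~\ref{lem:hair} applies. By~\eqref{eq:params}, it gives a set $S'$ with
\[
\frac{\Phi(S')}{\Phi(S)}\ge N^\eps g^{-2s}\cdot\bigl(g^2\bigr)^s=N^\eps.
\]
This completes the induction. Hence some test succeeds, and the algorithm outputs a good pair.
\end{proof}

\section{Discussion and Future Directions}\label{sec:discussion}

The last calculation also explains the constant in~\cite{CDK12}. Suppose we use only $k_0\ge k_1$ in place of $k_0\ge\sqrt N$, and set $g=N^{1/\nu}$. The exponent $(s-1)^2$ then becomes $2s^2-(\nu-3)s+1$. This is nonnegative for all $s>0$ exactly when $\nu\le3+2\sqrt2$, that is, when $g\ge N^{3-2\sqrt2}$. The improvement to $1/6$ thus comes from the fact that a $2$-spanner can always afford stars with $\sqrt\Delta$ leaves.

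It was suggested in~\cite{CDK12} that a reduction from \SmES might give a conditional lower bound for \LDS with exponent $3-2\sqrt2$. By Theorem~\ref{thm:main}, one can hope for at most $1/6$. Our estimates are tight when $k_0=k_1\approx N^{1/2}$, $d_0\approx N^{1/6}$ and $pN\approx N^{1/3}$. Here the hidden subgraph and the host graph both have log-density $1/3$, which is the kind of barrier identified in~\cite{BCCFV10}. We do not know whether this barrier can be transferred to \LDS itself.

\end{document}
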